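\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\al}{\alpha}

\begin{document}

\title[Dynamical twists of quantum Kac-Moody algebras]
{Dynamical twists of quantum Kac-Moody algebras and of doubles of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
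\maketitle

\section{Introduction}

{\bf 1.} The first dynamical twist was found in 1991 by Babelon \cite{Ba}, for
$U_q(sl_2)$; see also \cite{BBB}. Such a twist is a solution of a shifted
$2$-cocycle equation, and it turns the $R$-matrix of a quantum group into a
solution of the quantum dynamical Yang-Baxter equation. When there is no shift,
it is an ordinary Drinfeld twist.

In 1997, Fr\o nsdal \cite{Fr1}, \cite{Fr2} studied first order deformations of
the standard $R$-matrix for a quantum group with an arbitrary matrix of
parameters, and integrated them by twisting. In the same year, universal
dynamical twists were constructed in \cite{ABRR} and \cite{JKOS}. For quantum
affine algebras, \cite{JKOS} gives two elliptic twists. The twist of face type
exists for every affine Lie algebra. The twist of vertex type depends only on the
level, and was found only for $\widehat{sl}_N$.

In 2000, Etingof, Schedler and Schiffmann \cite{ESS} attached a dynamical twist
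to every generalized Belavin-Drinfeld triple, including triples for symmetrizable
Kac-Moody algebras. Etingof and Nikshych \cite{EN} obtained such twists for small
quantum groups at roots of unity.

One would like to know whether there are any others. The classical version of
this question is well understood: see \cite{BD}, \cite{Sc}, and \cite{AM} for loop
algebras. At a fixed value of $q$, the classification results known to us concern
type $A$. They cover dynamical $R$-matrices of Hecke type \cite{EV1}, quantum
groups with the representation theory of $SL_3$ \cite{Oh}, and dynamical twists of
$U_q(sl_n)$ over the whole weight lattice \cite{Ho}. We know of no classification
of twists for a quantum Kac-Moody algebra of infinite type.

{\bf 2.} In this paper we answer the question for {\em regular} twists, over any
abelian base. We work with the Drinfeld double $U$ of an arbitrary Nichols algebra
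of diagonal type, over an algebraically closed field of any characteristic. This
class contains the quantum groups of Kac-Moody and Borcherds algebras, those of
contragredient Lie superalgebras (after bosonization), and the weight-graded
versions of small quantum groups.

For us a twist is any solution of the shifted cocycle equation on category $\cO$
that preserves the principal grading. It is not assumed to be triangular, close to
$1$, or analytic in the dynamical variable. It is regular if one block of the
twisted $R$-matrix, a square matrix indexed by the simple roots, is invertible.

We prove the following.

1. Every {\em admissible} matrix $t$, indexed by the simple roots, defines a family
of bilinear forms between the two halves of $U$. If these forms are nondegenerate,
their inverses give a regular twist $J_t$ (Section~\ref{s:constr}).

2. Every regular twist is gauge equivalent to $J_t$ times a bicharacter, and we
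determine when two such twists are equivalent (Theorem~\ref{main}). In particular,
nondegeneracy of the forms is necessary as well as sufficient.

3. For a symmetrizable Kac-Moody algebra and $q$ not a root of unity, regular
twists are classified by generalized Belavin-Drinfeld triples, compatible
bicharacters, and one parameter for each cycle of the triple (Theorem~\ref{KM}).
An ordinary twist that lies in a connected family with the trivial one is
automatically regular (Corollary~\ref{constant}).

4. For an affine Lie algebra, a regular twist which depends only on the level is
equivalent to a constant one, unless the algebra is $\widehat{sl}_N$ and the triple
is a rotation of order $N$ of the Dynkin diagram (Corollary~\ref{affine}). So there
are no regular elliptic twists of vertex type for the other affine algebras.

The two hypotheses are real restrictions. We do not classify twists that fail to
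preserve the principal grading, or irregular twists, which do exist
(Remark~\ref{irregular}). The type $A$ results quoted above do not assume
regularity.

Several ingredients come from earlier work. The relation between the standard
dynamical twist and the inverse of the Shapovalov form is known, see \cite{EV2},
\cite{AL}. The method of proving the cocycle identity by showing that both sides
solve one linear equation is that of \cite{ABRR}, \cite{ESS}, although our linear
equation is different. The matrix $t$ is an analog of the Cayley transform of
\cite{BD}. The block that defines regularity is one of the two whose invertibility
is established in \cite{EN}. The step that makes a classification possible is
Proposition~\ref{first leg}, which puts an arbitrary twist in triangular form.

\section{Quantum groups of diagonal type and their twists}

The ground field $\kk$ is algebraically closed.

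\subsection{The algebra $U$}
\label{s:U}

Fix a free abelian group $P$ of finite rank, linearly independent elements
$\al_i\in P$, $i\in I$, and a bicharacter $\chi:P\times P\to\kk^\times$. Fix also an
additive function $\hgt:P\to\mathbb{Q}$, the {\em height}, with $\hgt\al_i=1$. On a
$P$-graded space $V=\bigoplus V[\mu]$ the letter $h$ stands for the weight, and on a
tensor product $h^{(r)}$ is the weight of the $r$-th factor. Put
$$K_i=\chi(\al_i,h),\qquad L_i=\chi(h,\al_i)^{-1}.$$

Let $U^+$ and $U^-$ be the Nichols algebras with generators $E_i$ and $F_i$ for the
braidings
$$E_i\otimes E_j\mapsto\chi(\al_j,\al_i)^{-1}E_j\otimes E_i,\qquad
F_i\otimes F_j\mapsto\chi(\al_j,\al_i)F_j\otimes F_i .$$
Thus they are the quotients of the free algebras by the kernels of the quantum
symmetrizers. We write $U^\pm_n$ for the span of the monomials of length $n$, and
$U^+_\beta$ for the component of weight $\beta$. A {\em $U$-module} is a $P$-graded
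space on which $U^+$ and $U^-$ act, with $E_i$ of weight $\al_i$, $F_i$ of weight
$-\al_i$, and
$$[E_i,F_j]=\delta_{ij}(L_i-K_i).$$
Tensor products are defined by
$$\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes 1+L_i\otimes F_i .$$

We will use the triangular decomposition of $U$ and the standard facts below. See
\cite[Chapters 1, 3, 4]{Lu}, and \cite{He}, \cite{HS}, \cite{AY} for general $\chi$.

(a) We have $\dim U^+_n=\dim U^-_n$. The rule $F_i\mapsto F_i\otimes1+1\otimes F_i$
defines a homomorphism from $U^-$ to its braided tensor square, in which
$(1\otimes F_i)(F_j\otimes 1)=\chi(\al_j,\al_i)F_j\otimes F_i$.

(b) There are operators $\partial_i,\partial'_i$ on $U^+$ with
$\partial_iE_j=\partial_i'E_j=\delta_{ij}$ and, for $u\in U^+_\beta$,
$$\partial_i(uu')=\partial_i(u)u'+\chi(\al_i,\beta)^{-1}u\,\partial_i(u'),\qquad
\partial'_i(uu')=\partial'_i(u)u'+\chi(\beta,\al_i)\,u\,\partial'_i(u').$$
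Each of the rules $F_i\mapsto\partial_i$ and $F_i\mapsto\partial'_i$ defines a right
action of $U^-$ on $U^+$. No nonzero element of $U_n^+$, $n>0$, is killed by all the
$\partial_i$. On monomials one sees that
\begin{equation}
\label{commute}
\partial_i\partial'_j=\chi(\al_i,\al_j)\,\partial'_j\partial_i .
\end{equation}

(c) The maps $d_i(u)=K_i\partial_i(u)$ and $d'_i(u)=L_i\partial'_i(u)$ obey the
ordinary Leibniz rule on $U^+$. They satisfy
$$[u,F_i]=d'_i(u)-d_i(u),\qquad (d_i\otimes\id)\Delta(u)=\Delta(d_i(u)),$$
and $\Delta(u)=1\otimes u+\sum_iE_i\otimes d_i(u)$ modulo terms whose first component
has length at least $2$. Applied to a tensor, $d_i$ and $d'_i$ always act on its first
component.

(d) There is a series $\Theta=1+\sum_iE_i\otimes F_i+\cdots$ of weight zero, with
terms in $U_n^+\otimes U_n^-$, such that
\begin{equation}
\label{Theta}
d_i\Theta=\Theta\,(K_i\otimes F_i),\qquad d'_i\Theta=(L_i\otimes F_i)\,\Theta .
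\end{equation}
The element $R=\chi(h^{(2)},h^{(1)})\Theta^{-1}$ satisfies $R\Delta=\Delta^{op}R$.

\subsection{Category $\cO$}

Let $\cO$ be the category of $U$-modules whose heights are bounded above and whose
component of each height is finite dimensional. Its unit object is denoted by
$\mathbf 1$.

For a graded $U^+$-module $Y$ with the same finiteness properties, let
$\Ind Y=U^-\otimes Y\in\cO$ be the induced module. Let $p:\Ind Y\to Y$ be the
projection along $\sum_iF_i\Ind Y$. The Verma module $M(\lambda)$ is induced from a
line of weight $\lambda$. It has top vector $v_\lambda$ and top coordinate
$v^*_\lambda$. We write $M=M(0)$ and $v=v_0$. For $V\in\cO$, the map
$w\mapsto v\otimes w$ identifies $\Ind V$ with $M\otimes V$.

The dual Verma module $M^\vee(\lambda)$ also has a top coordinate $v^*_\lambda$, and
the pairing $v_\lambda^*(uz)$ identifies it with the graded dual of $U^+$. Therefore
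every $\phi\in V[\lambda]^*$ can be written as $v_\lambda^*\circ\hat\phi$ for a unique
graded $U^+$-linear map $\hat\phi:V\to M^\vee(\lambda)$. This map is $U$-linear if
$\phi$ vanishes on $\sum_iF_iV$.

A {\em natural operator} is a family of linear maps $\eta:V\to V$, $V\in\cO$, that
commutes with morphisms. If $\eta$ preserves heights, we let $\eta(\lambda)$ be the
scalar by which it acts on the top line of $M^\vee(\lambda)$. It acts on $v_\lambda$
by the same scalar.

\begin{lemma}
\label{natural}
Let $\eta$ be a natural operator, and let $\phi\in V[\lambda]^*$ vanish on
$\sum_iF_iV$.
\begin{enumerate}
\item If $\eta$ lowers heights by $1$, then $\phi\circ\eta=0$.
\item If $\eta$ preserves heights, then $\phi\circ\eta=\eta(\lambda)\phi$.
\item If $\eta$ preserves heights and $\eta(v\otimes w)=v\otimes\eta w$ in
$M\otimes W$ for all $W\in\cO$ and $w\in W$, then $\eta=\eta(h)$.
\end{enumerate}
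\end{lemma}
\begin{proof}
Since $\eta$ commutes with $\hat\phi$, it is enough to check (1) and (2) for
$\phi=v_\lambda^*$ on $M^\vee(\lambda)$, where they are clear. By (2) we have
$p\circ\eta=\eta(h)\circ p$ on $M\otimes W$, which gives (3).
\end{proof}

\subsection{Dynamical twists}

Fix a subgroup $P_0\subset P$ and put $X=P/P_0$. We use the same letter for a weight
and for its class in $X$. A linear map between $P$-graded spaces is {\em homogeneous}
if it preserves heights and classes in $X$.

\begin{definition}
A {\em twist over $X$} is a family of homogeneous invertible operators $J_{V,W}(x)$ on
$V\otimes W$, $x\in X$, natural in $V,W\in\cO$, such that
$J_{\mathbf 1,W}=J_{V,\mathbf 1}=1$ and
\begin{equation}
\label{cocycle}
J_{V_1\otimes V_2,V_3}(x)\,J_{V_1,V_2}(x+h^{(3)})
=J_{V_1,V_2\otimes V_3}(x)\,J_{V_2,V_3}(x).
\end{equation}
A {\em gauge transformation} is a family $g(x)$ of homogeneous invertible natural
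operators, equal to $1$ on $\mathbf 1$. It takes $J$ to
$$J^g_{V,W}(x)=g_{V\otimes W}(x)^{-1}J_{V,W}(x)\,\bigl(g_V(x+h^{(2)})\otimes g_W(x)\bigr).$$
\end{definition}

For $P_0=P$ these are ordinary twists. If a dynamical variable ranges over a complex
vector space, then (\ref{cocycle}) only relates its values on one coset of a lattice.
So our definition describes its restriction to each coset.

A bicharacter $Z$ of $P$ gives the twist $Z(h^{(1)},h^{(2)})$, whose effect is to
change $\chi$ \cite{Re}. Namely, for the coproduct $Z^{-1}\Delta Z$, the operators
\begin{equation}
\label{tilde}
\tilde E_i=E_i\,Z(h,\al_i),\qquad \tilde F_i=Z(\al_i,h)^{-1}F_i
\end{equation}
satisfy the formulas of Section~\ref{s:U} with $\chi$ replaced by
$$\chi_Z(\lambda,\mu)=\chi(\lambda,\mu)\,Z(\mu,\lambda)/Z(\lambda,\mu).$$
Thus $J$ is a twist for $\chi_Z$ if and only if $ZJ$ is a twist for $\chi$.

\subsection{Regular twists}

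Let $R^J(x)=J_{21}(x)^{-1}RJ(x)$ be the twisted $R$-matrix. Let $z_i\in M^\vee(0)$ be
the vector of weight $-\al_i$ with $v_0^*(E_iz_i)=1$. Using the action of $R^J(x)$ on
$M^\vee(0)\otimes M$, define a matrix $\rho_J(x)$ by
$$(v_0^*\otimes\id)\,R^J(x)(z_i\otimes v)=-\sum_j\rho_J(x)_{ij}\,F_jv .$$

\begin{definition}
A twist $J$ is {\em regular} if $\rho_J(x)$ is invertible for all $x\in X$.
\end{definition}

For the trivial twist, $\rho_J$ is the identity matrix.

\begin{lemma}
\label{rho}
A gauge transformation conjugates $\rho_J(x)$ by a diagonal matrix.
\end{lemma}
\begin{proof}
The braiding is a morphism in $\cO$, so it commutes with $g$. Hence
$$R^{J^g}(x)=\bigl(g(x)\otimes g(x+h^{(1)})\bigr)^{-1}R^J(x)
\bigl(g(x+h^{(2)})\otimes g(x)\bigr).$$
The operator $g(x)$ is $1$ on the top lines of $M$ and $M^\vee(0)$. Since $K_i=L_i$ in
weight $0$, the vectors $F_iv$ are killed by all the $E_j$, and the top line of
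$M^\vee(0)$ is killed by all the $F_j$. So $g(x)$ multiplies both $F_iv$ and $z_i$ by
its scalar at the weight $-\al_i$. For $F_iv$ this follows from naturality, and for
$z_i$ from Lemma~\ref{natural}(2).
\end{proof}

\section{Twists arising from admissible matrices}
\label{s:constr}

\subsection{A family of bilinear forms}

\begin{definition}
An $I\times I$ matrix $t$ of functions $X\to\kk$ is {\em admissible} if $t_{ij}=0$
whenever $\al_i-\al_j\notin P_0$, and
\begin{equation}
\label{admissible}
t_{ij}(y+\mu)=\chi(\al_i,\mu)\chi(\mu,\al_j)\,t_{ij}(y),\qquad y\in X,\ \mu\in P .
\end{equation}
\end{definition}

Such a matrix is determined by $t(0)$. The entry $t_{ij}(0)$ can be chosen freely if
\begin{equation}
\label{pair}
\al_i-\al_j\in P_0\quad\text{and}\quad
\chi(\al_i,\mu)\chi(\mu,\al_j)=1\ \text{ for all }\mu\in P_0,
\end{equation}
and it is zero otherwise.

For an admissible $t$ and $y\in X$, define operators on $U^+$ by
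$$D_i^y(u)=\partial_i(u)+\sum_jt_{ij}(y-\beta+\al_j)\,\partial'_j(u),\qquad u\in U^+_\beta .$$

\begin{lemma}
\label{action}
The rule $F_i\mapsto D^y_i$ defines a right action of $U^-$ on $U^+$.
\end{lemma}
\begin{proof}
Write $D_i^y=\partial_i+B_i$. By (\ref{commute}) and (\ref{admissible}),
$$B_j\partial_i=\chi(\al_j,\al_i)\,\partial_iB_j .$$
Suppose that the $B_i$ define a right action of $U^-$. Then $F_j\otimes1\mapsto B_j$
and $1\otimes F_i\mapsto\partial_i$ define a right action of the braided tensor square,
and the Lemma follows from (a).

It remains to consider the $B_i$. Let $u\in U^+_\beta$ and $z=y-\beta$. The element
$B_{j_n}\cdots B_{j_1}u$ is the result of acting on $u$, through the operators
$\partial'$, by
$$\tau(F_{j_1}\cdots F_{j_n})=\sum_{l_1,\dots,l_n}\ \prod_{s=1}^n
t_{j_sl_s}(z+\al_{l_1}+\cdots+\al_{l_s})\ F_{l_1}\cdots F_{l_n}.$$
We view $\tau$ as an operator on the free algebra, and show that it commutes with the
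braiding of any two neighboring letters. It then preserves the kernel of the quantum
symmetrizer, as required.

Exchanging two neighbors affects only two factors of the product. So we must check
that, for all $z\in X$,
\begin{multline*}
\chi(\al_{j'},\al_j)\,t_{j'l'}(z+\al_{l'})\,t_{jl}(z+\al_l+\al_{l'})\\
=\chi(\al_{l'},\al_l)\,t_{jl}(z+\al_l)\,t_{j'l'}(z+\al_l+\al_{l'}).
\end{multline*}
We may assume that $t_{jl}\neq0$. Then $\al_l=\al_j$ in $X$, so we may replace $\al_l$
by $\al_j$ in the last argument. Now (\ref{admissible}) shows that both sides equal
$$\chi(\al_{j'},\al_j)\chi(\al_j,\al_{l'})\chi(\al_{l'},\al_l)\,
t_{jl}(z+\al_l)\,t_{j'l'}(z+\al_{l'}).\qedhere$$
\end{proof}

We thus obtain bilinear forms $U^-_n\times U^+_n\to\kk$, given by
$$\langle F_{i_1}\cdots F_{i_n},u\rangle_y=(-1)^nD^y_{i_n}\cdots D^y_{i_1}u .$$

\begin{definition}
An admissible matrix is {\em non-resonant} if these forms are nondegenerate for all
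$n$ and $y$.
\end{definition}

For $n=1$ the condition says that $1+t(y)$ is invertible.

\begin{lemma}
\label{acyclic}
If the graph with an arrow $i\to j$ for each $t_{ij}\ne0$ has no oriented cycles and
no loops, then $t$ is non-resonant.
\end{lemma}
\begin{proof}
Choose an additive function $\xi:P\to\mathbb{Q}$ with $\xi(\al_j)>\xi(\al_i)$ for every
arrow $i\to j$. Let $0\neq u\in U_n^+$, $n>0$, and let $u_\beta$ be a nonzero weight
component of $u$ with $\xi(\beta)$ maximal. The component of weight $\beta-\al_i$ of
$D_i^yu$ is $\partial_iu_\beta$. By (b) it is nonzero for some $i$. Induction on $n$
shows that $u$ is not in the kernel of the form.
\end{proof}

\subsection{A linear equation}

Let $N\in\cO$. By a {\em series} we mean a formal sum $Y=\sum_uu\otimes Y_u$, where $u$
runs over a weight basis of $U^+$ containing $1$, and $Y_u\in\End(N)$. We call $Y_1$ its
{\em constant term}. A series acts on $V\otimes N$ for all $V\in\cO$. It is determined by
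these operators, as one sees by taking $V=M^\vee(\lambda)$.

Given $x\in X$ and a matrix function $a$ on $X$, consider the equations
\begin{equation}
\label{linear}
d_iY=\sum_j\bigl(\Delta(F_j)\,Y-Y\,(F_j\otimes1)\bigr)\,a_{ij}(x+h^{(1)}+h^{(2)}),\qquad i\in I,
\end{equation}
on $V\otimes N$, for all $V\in\cO$. By (c),
\begin{equation}
\label{rewrite}
\Delta(F_j)\,Y-Y\,(F_j\otimes1)=(L_j\otimes F_j)Y-d'_jY+d_jY .
\end{equation}

\begin{proposition}
\label{reduction}
Let $t$ be admissible with $1+t$ invertible everywhere, and let $a=(1+t)^{-1}t$. Let
$Y$ be a series and $G=\Theta^{-1}Y$. For $w\in N[\nu]$ put
$G_w=\sum_uu\otimes G_uw$. Then $Y$ satisfies $(\ref{linear})$ if and only if, for all
$\nu$ and all $w\in N[\nu]$,
\begin{equation}
\label{D equation}
(D_i^{x+\nu}\otimes\id)\,G_w=-(1\otimes F_i)\,G_w,\qquad i\in I .
\end{equation}
In that case
\begin{equation}
\label{pairing}
(\langle f,\cdot\,\rangle_{x+\nu}\otimes\id)\,G_w=f\,Y_1w,\qquad f\in U^-.
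\end{equation}
In particular, if $t$ is non-resonant, then a solution of $(\ref{linear})$ is determined
by its constant term.
\end{proposition}
\begin{proof}
Put $y=x+\nu$ and restrict to $V[\mu]\otimes w$, where $a$ becomes the scalar matrix
$a(y+\mu)$. We have $t=(1-a)^{-1}a$. So by (\ref{rewrite}), the equations
(\ref{linear}) are equivalent to
$$d_iY=\sum_jt_{ij}(y+\mu)\bigl((L_j\otimes F_j)Y-d'_jY\bigr).$$
Substitute $Y=\Theta G$ and use (\ref{Theta}). After cancelling $\Theta$ we get
$$d_iG+\sum_jt_{ij}(y+\mu)\,d'_jG=-(K_i\otimes F_i)\,G .$$
Multiply this on the left by $K_i^{-1}\otimes 1$. For $u\in U^+_\beta$, the operator
$\partial'_j(u)$ maps $V[\mu]$ to $V[\kappa]$, where $\kappa=\mu+\beta-\al_j$. By
(\ref{admissible}), its coefficient is
$$t_{ij}(y+\mu)\,\chi(\al_i,\kappa)^{-1}\chi(\kappa,\al_j)^{-1}=t_{ij}(y-\beta+\al_j).$$
This does not depend on $\mu$, and we arrive at (\ref{D equation}). Iterating
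(\ref{D equation}) gives (\ref{pairing}).
\end{proof}

\subsection{Construction of $J_t$}

Let $t$ be non-resonant. Let $C(y)=\sum_nC_n(y)$, where $C_n(y)\in U_n^+\otimes U_n^-$
is the canonical element of the form $\langle\ ,\ \rangle_y$. Define
$$J_t(x)=\Theta\;C(x+h^{(2)}).$$
Here and below the shift refers to the weight of the vector to which the operator is
applied.

\begin{theorem}
\label{existence}
$J_t$ is a twist over $X$. Its term in $U_1^+\otimes U_1^-$ is
$\sum_{ij}(E_i\otimes F_j)\,a_{ij}(x+h^{(2)})$, where $a=(1+t)^{-1}t$.
\end{theorem}
\begin{proof}
The operator $D_i^y$ lowers classes in $X$ by $\al_i$, so $J=J_t$ is homogeneous. It is
natural, invertible and normalized. The formula for its first term follows from
$\langle F_i,E_j\rangle_y=-(1+t(y))_{ij}$.

Since $\langle f,D_i^yu\rangle_y=-\langle F_if,u\rangle_y$, we have
$(D_i^y\otimes\id)C(y)=-(1\otimes F_i)C(y)$. By Proposition~\ref{reduction}, $J(x)$
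satisfies (\ref{linear}) for every $N$.

Let $Y_L$ and $Y_R$ be the two sides of (\ref{cocycle}). Both are series for
$N=V_2\otimes V_3$, with constant term $J_{V_2,V_3}(x)$. So it suffices to show that both
satisfy (\ref{linear}).

Write $F_j^{1}$, $F_j^{12}$ and $F_j^{123}$ for the action of $F_j$ on the first one, two
and three factors. Write $a_{ij}$ for $a_{ij}(x+h^{(1)}+h^{(2)}+h^{(3)})$, and note that
it commutes with homogeneous operators. The series $Y_R$ satisfies (\ref{linear}) because
$J_{V_1,N}(x)$ does, and $J_{V_2,V_3}(x)$ commutes with $F_j^1$ and $a_{ij}$.

Next, write $Y_L=J'J''$, with $J'=(\Delta\otimes\id)J(x)$ and $J''=J_{12}(x+h^{(3)})$.
Use $(d_i\otimes\id)\Delta=\Delta d_i$, and apply (\ref{linear}) to the pairs
$(V_1\otimes V_2,V_3)$ and $(V_1,V_2)$. This gives
$$d_iJ'=\sum_j(F_j^{123}J'-J'F_j^{12})\,a_{ij},\qquad
d_iJ''=\sum_j(F_j^{12}J''-J''F_j^{1})\,a_{ij}.$$
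By the Leibniz rule, $d_iY_L=\sum_j(F_j^{123}Y_L-Y_LF_j^1)\,a_{ij}$, which is
(\ref{linear}).
\end{proof}

\section{Classification of regular twists}

\subsection{Triangular form}

The results of this subsection do not use regularity.

\begin{proposition}
\label{first leg}
Every twist is gauge equivalent to a twist $J$ with the following property: $J(x)$
commutes with $\phi\otimes\id_W$ for every graded $U^+$-linear map $\phi:V\to V'$
between objects of $\cO$.
\end{proposition}
\begin{proof}
Let $J$ be any twist.

{\em Step 1.} Let $c_{\lambda,\mu}:M(\lambda+\mu)\to M(\lambda)\otimes M(\mu)$ be the
morphism sending $v_{\lambda+\mu}$ to $v_\lambda\otimes v_\mu$. Put
$$r_{\lambda,\mu}(x)=(\id\otimes v^*_\mu)\,J(x)^{-1}c_{\lambda,\mu}:\
M(\lambda+\mu)\to M(\lambda).$$
Since $v_0^*:M\to\mathbf 1$ is a morphism, $r_{\lambda,0}(x)=\id$.

Invert both sides of (\ref{cocycle}) for $M(\lambda),M(\mu),M(\nu)$. Precompose with the
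morphism from $M(\lambda+\mu+\nu)$ that sends the top vector to
$v_\lambda\otimes v_\mu\otimes v_\nu$, and apply $\id\otimes v^*_\mu\otimes v^*_\nu$.
Since $J$ preserves heights, we find that
$r_{\lambda,\mu}(x+\nu)\,r_{\lambda+\mu,\nu}(x)$ is a nonzero multiple of
$r_{\lambda,\mu+\nu}(x)$. In particular, $r_{\mu,-\mu}(x+\mu)\,r_{0,\mu}(x)$ is a nonzero
multiple of the identity. So $r_{0,\mu}(x)$ is injective.

{\em Step 2.} For a graded $U^+$-module $Y$, let $c_Y:\Ind Y\to M\otimes\Ind Y$ be the
morphism sending $w\in Y$ to $v\otimes w$. Define
$$S_Y(x)=\{z\in\Ind Y\mid c_Y(z)=J(x)(v\otimes z)\}.$$
This subspace is graded by height and is functorial in $Y$. We claim that $p$ is
injective on it.

First let $\Ind Y=M(\mu)$. For $z\in S_Y(x)$ we have $r_{0,\mu}(x)z=v_\mu^*(z)v$. So by
Step 1, $S_Y(x)$ is contained in the top line.

In general, let $z\in S_Y(x)$ be nonzero of height $m$. The vectors of height at least
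$n$ form a submodule $Y_{\geq n}$ of $Y$. Take the largest $n$ with
$z\in\Ind Y_{\geq n}$; then $n\geq m$. The module $\Ind(Y_{\geq n}/Y_{>n})$ is a direct sum
of Verma modules with top height $n$, and the image of $z$ in it is nonzero. By the first
case, $n=m$. This image is then $p(z)$, so $p(z)\ne0$.

{\em Step 3.} For $V\in\cO$ define $\iota_V(x):V\to M\otimes V=\Ind V$ by
$\iota_V(x)w=J(x)(v\otimes w)$. We have $c_V=c_{0,0}\otimes\id$, and $J_{M,M}$ fixes
$v\otimes v$. So naturality and (\ref{cocycle}) give
$$c_V\,\iota_V(x)w=J_{M\otimes M,V}(x)(v\otimes v\otimes w)
=J_{M,M\otimes V}(x)(v\otimes\iota_V(x)w).$$
Thus $\iota_V(x)$ takes values in $S_V(x)$.

By Step 2, the homogeneous natural operator $\gamma(x)=p\circ\iota(x)$ is injective. It is
bijective, because each height component is finite dimensional. Hence $p:S_V(x)\to V$ is
bijective, with inverse $s_V(x)=\iota_V(x)\gamma_V(x)^{-1}$. Since $p$ and $S_V(x)$ are
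functorial for graded $U^+$-linear maps, so is $s_V(x)$.

{\em Step 4.} Apply (\ref{cocycle}) for $M,V,W$ to $v\otimes w\otimes w'$, and then apply
$p:M\otimes V\otimes W\to V\otimes W$. For $g=\gamma^{-1}$ and $w'\in W[\nu]$, the result
can be written as
$$J^g(x)(w\otimes w')=p\,J_{M\otimes V,W}(x)\bigl(s_V(x+\nu)w\otimes g_W(x)w'\bigr).$$
A graded $U^+$-linear map $\phi$ induces the morphism
$\Ind\phi:M\otimes V\to M\otimes V'$, and $\Ind\phi\otimes\id=\Ind(\phi\otimes\id)$. So the
right-hand side is compatible with $\phi$, and $J^g$ has the required property.
\end{proof}

For each alternating bicharacter $\sigma$ of $P_0$, choose a bicharacter $Z_\sigma$ of $P$
such that
$$Z_\sigma(\mu,\lambda)/Z_\sigma(\lambda,\mu)=\sigma(\lambda,\mu),\qquad\lambda,\mu\in P_0 .$$
This is possible because $\Lambda^2P_0\subset\Lambda^2P$ and $\kk^\times$ is divisible. Write
$\chi_\sigma$ for $\chi_{Z_\sigma}$. By Shapiro's lemma,
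$$H^n(P,\Map(X,\kk^\times))=H^n(P_0,\kk^\times).$$
So the $Z_\sigma$ represent each class in $H^2(P,\Map(X,\kk^\times))$ exactly once.

\begin{definition}
A twist is {\em normal} if it is given by a series $J(x)=\sum_uu\otimes J_u(x)$, where the
$J_u(x)$ are natural operators and $J_1(x)=1$.
\end{definition}

\begin{proposition}
\label{normal form}
Every twist is gauge equivalent to $Z_\sigma J$, for some $\sigma$ and some normal twist $J$
for $\chi_\sigma$.
\end{proposition}
\begin{proof}
Let $J$ be as in Proposition~\ref{first leg}. Using the maps $\hat\phi$, we see that
$J_{V,W}$ is determined by the maps $(v_\kappa^*\otimes\id)J_{M^\vee(\kappa),W}$. Since
$M^\vee(\kappa)$ is the graded dual of $U^+$, there are unique natural operators
$J_u(x,\lambda)$ such that
$$J(x)(w\otimes w')=\sum_uuw\otimes J_u(x,\lambda)w',\qquad w\in V[\lambda].$$

Taking $V=\mathbf 1$ gives $J_1(x,0)=1$. Put $\eta=J_1(x,\lambda)$. Apply (\ref{cocycle}) for
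$M(\lambda),M,W$ to $v_\lambda\otimes v\otimes w$. Since $J$ fixes $v_\lambda\otimes v$, we get
$v\otimes\eta w=\eta(v\otimes w)$. By Lemma~\ref{natural}(3), $\eta$ acts on vectors of weight
$\mu$ by a scalar $Z(x;\lambda,\mu)$.

On top vectors of Verma modules, (\ref{cocycle}) says that $Z$ is a normalized $2$-cocycle of
$P$ with values in $\Map(X,\kk^\times)$. A gauge transformation that is scalar on weight spaces
makes $Z$ equal to some $Z_\sigma$. Now replace $J$ by $Z_\sigma^{-1}J$ and $\chi$ by
$\chi_\sigma$. Neither change affects the property in Proposition~\ref{first leg}, and we now
have $J_1=1$.

Finally, apply (\ref{cocycle}) for $M(\kappa),V,W$ to $v_\kappa\otimes w\otimes w'$. This gives
$$J_{M(\kappa)\otimes V,W}(x)(v_\kappa\otimes w\otimes w')=v_\kappa\otimes J_{V,W}(x)(w\otimes w').$$
Since $u(v_\kappa\otimes w)=v_\kappa\otimes uw$ for $u\in U^+$, we conclude that
$J_u(x,\lambda+\kappa)=J_u(x,\lambda)$ for all $\kappa$.
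\end{proof}

\subsection{The first term of a normal twist}

Write $K(\mu)$ and $L(\mu)$ for the diagonal matrices with entries $\chi(\al_i,\mu)$ and
$\chi(\mu,\al_i)^{-1}$.

\begin{proposition}
\label{first term}
Let $J$ be a normal twist. There is a matrix function $a$ on $X$, with $a_{ij}=0$ unless
$\al_i-\al_j\in P_0$, such that:
\begin{enumerate}
\item $J_{E_i}(x)=\sum_jF_j\,a_{ij}(x+h)$;
\item $J(x)$ satisfies $(\ref{linear})$;
\item $(1-a(y+\mu))\,K(\mu)\,a(y)=a(y+\mu)\,L(\mu)\,(1-a(y))$ for all $y\in X$, $\mu\in P$;
\item $\rho_J=1-a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\varphi_i(x)=J_{E_i}(x)$. Both sides of (\ref{cocycle}) are series. By (c), comparing their
coefficients of $E_i$ gives the following identity on $V\otimes W$:
\begin{equation}
\label{coefficient}
d_iJ(x)+J(x)\bigl(\varphi_i(x+h^{(2)})\otimes1\bigr)=\varphi_i(x)_{V\otimes W}\,J(x).
\end{equation}

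The operator $\varphi_i(y)$ lowers heights by $1$ and classes in $X$ by $\al_i$. So in $M$ we have
$\varphi_i(y)v=\sum_ja_{ij}(y)F_jv$, for a matrix $a$ with the stated vanishing. Apply
(\ref{coefficient}) to $v\otimes w\in M\otimes W[\nu]$. The vectors $v$ and $F_jv$ are killed by
all the $E_m$, so
$$v\otimes\varphi_i(x)w+\sum_ja_{ij}(x+\nu)\,F_jv\otimes w=\varphi_i(x)(v\otimes w).$$
Now apply $p$. The right-hand side goes to $0$ by Lemma~\ref{natural}(1), and
$p(F_jv\otimes w)=-F_jw$. This proves (1). Substituting (1) in (\ref{coefficient}) proves (2).

Next, apply (\ref{linear}) to $v_\mu\otimes v_\nu$ and use (\ref{rewrite}). With $y=x+\nu$, the
coefficients of the vectors $v_\mu\otimes F_mv_\nu$ give
$$K(\mu)a(y)=a(y+\mu)\bigl(L(\mu)-L(\mu)a(y)+K(\mu)a(y)\bigr),$$
which is (3).

Finally, consider the component of height $-1$ of $M^\vee(0)\otimes M$. On it $J_{21}$ acts as $1$,
$R$ acts as $1-\sum_iE_i\otimes F_i$, and $J(x)$ acts as $1+\sum_{ij}a_{ij}(x)E_i\otimes F_j$. This
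proves (4).
\end{proof}

\begin{remark}
\label{rho Z}
A bicharacter $Z$ acts as $1$ on the component just considered. In view of (\ref{tilde}), if $J$ is a
normal twist for $\chi_Z$, then $\rho_{ZJ}$ is conjugate to $1-a$ by the diagonal matrix with entries
$Z(\al_i,\al_i)$.
\end{remark}

\subsection{The main theorem}

\begin{theorem}
\label{main}
Let $\sigma$ be an alternating bicharacter of $P_0$, and let $t$ be a non-resonant admissible matrix
for $\chi_\sigma$. Then $Z_\sigma J_t$ is a regular twist over $X$. Every regular twist over $X$ is gauge
equivalent to one of these.

The twists given by $(\sigma,t)$ and $(\sigma',t')$ are gauge equivalent if and only if $\sigma=\sigma'$
and there is a character $c:P\to\kk^\times$ such that $t'_{ij}=c(\al_j-\al_i)\,t_{ij}$ for all $i,j$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{existence} and Remark~\ref{rho Z}, since
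$1-a=(1+t)^{-1}$.

Now take any regular twist. By Proposition~\ref{normal form} and Lemma~\ref{rho}, we may assume that it
is $Z_\sigma J$, where $J$ is normal for $\chi_\sigma$ and $1-a$ is invertible. Put $t=(1-a)^{-1}a$, so
that $1+t$ is invertible. Proposition~\ref{first term}(3) becomes
$$t(y+\mu)=K(\mu)\,t(y)\,L(\mu)^{-1}.$$
So $t$ is admissible.

By Proposition~\ref{first term}(2), Proposition~\ref{reduction} applies to $G=\Theta^{-1}J(x)$. Take
$N=M(\nu)$ and $w=v_\nu$ in (\ref{pairing}). If $f\in U_n^-$ lies in the kernel of
$\langle\ ,\ \rangle_{x+\nu}$, we get $fv_\nu=0$, and hence $f=0$. Since $\dim U_n^+=\dim U_n^-$, the
matrix $t$ is non-resonant. The series $J(x)$ and $J_t(x)$ both solve (\ref{linear}) with constant term
$1$. Therefore $J=J_t$.

Suppose that $g$ takes $Z_\sigma J_t$ to $Z_{\sigma'}J_{t'}$. On top vectors of Verma modules this says
that $Z_\sigma$ and $Z_{\sigma'}$ are cohomologous. So $\sigma=\sigma'$.

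Both twists fix $v\otimes w\in M\otimes W$, so $g(x)(v\otimes w)=v\otimes g(x)w$. By
Lemma~\ref{natural}(3), $g(x)$ acts on vectors of weight $\mu$ by a scalar $g(x;\mu)$. Looking at top
vectors again, we see that this function is a $1$-cocycle of $P$ with values in $\Map(X,\kk^\times)$. By
Shapiro's lemma and the divisibility of $\kk^\times$,
$$g(x;\mu)=c(\mu)\,b(x+\mu)/b(x)$$
for a character $c$ of $P$ and a function $b$ on $X$.

The factor involving $b$ does not change a homogeneous twist. The character $c$ conjugates the twist by
$c(h)\otimes c(h)$, which multiplies $a_{ij}$ and $t_{ij}$ by $c(\al_j-\al_i)$. Conversely, this
conjugation takes $J_t$ to a regular normal twist with the rescaled matrix $t'$. As shown above, that
twist is $J_{t'}$.
\end{proof}

\begin{example}
Let $P_0=0$. By (\ref{pair}), the admissible matrices are diagonal. So for any $\chi$, the gauge classes of
regular twists are in bijection with the non-resonant points $(t_{ii}(0))\in\kk^I$.
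\end{example}

\begin{example}
For superalgebras, $t$ need not come from a partial bijection of the simple roots. Let $P=P_0$ have basis
$\al_1,\al_2,\al_3$. Put $\chi(\al_2,\al_1)=-q^2$, $\chi(\al_2,\al_3)=-q^{-2}$, and $\chi(\al_i,\al_j)=-1$
for all other pairs. This is a braiding of type $sl(2|2)$ with three odd simple roots. Both $(1,2)$ and
$(3,2)$ satisfy (\ref{pair}). By Lemma~\ref{acyclic}, the matrix whose only nonzero entries are
$t_{12}=t_{32}=1$ gives a regular twist.
\end{example}

\begin{remark}
\label{irregular}
Not every twist is regular. For instance, $\Theta$ itself is a normal twist (see \cite[Section 4.2]{Lu}),
and it has $a=1$ and $\rho_\Theta=0$.
\end{remark}

\section{Twists for quantum Kac-Moody algebras}

In this section $P$ carries a nondegenerate symmetric form $(\cdot,\cdot)$ with integer values. We assume
that $(\al_i,\al_i)>0$ and that the numbers $2(\al_i,\al_j)/(\al_i,\al_i)$ form a generalized Cartan matrix.
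We take $\chi=q^{(\cdot,\cdot)}$, where $q\in\kk^\times$ is not a root of unity. Then $U$ is the quantum
group of the corresponding symmetrizable Kac-Moody algebra.

\subsection{Generalized Belavin-Drinfeld triples}

A {\em generalized Belavin-Drinfeld triple} is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of $I$
such that $(\al_{Ti},\al_{Tj})=(\al_i,\al_j)$. A {\em cycle} of $T$ is a periodic orbit $\mathcal C$; we put
$\gamma_{\mathcal C}=\sum_{i\in\mathcal C}\al_i$. A triple without cycles is {\em nilpotent}.

An alternating bicharacter $\sigma$ of $P_0$ is {\em compatible} with $T$ if, for all $i\in\Gamma_1$, we have
$\al_i-\al_{Ti}\in P_0$ and
\begin{equation}
\label{compatible}
\sigma(\al_i-\al_{Ti},\mu)=q^{-(\al_i+\al_{Ti},\mu)},\qquad\mu\in P_0 .
\end{equation}
This is condition (\ref{pair}) for $\chi_\sigma$ and the pairs $(i,Ti)$.

\begin{lemma}
\label{sigma}
A compatible $\sigma$ exists if and only if $\al_i-\al_{Ti}\in P_0$ for all $i\in\Gamma_1$ and
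$(\gamma_{\mathcal C},P_0)=0$ for all cycles $\mathcal C$.
\end{lemma}
\begin{proof}
The product of (\ref{compatible}) over a cycle gives $q^{2(\gamma_{\mathcal C},\mu)}=1$. So the conditions are
necessary.

Conversely, extend $T$ linearly to the rational span of the $\al_i$, $i\in\Gamma_1$. The kernel of $1-T$ is
spanned by the $\gamma_{\mathcal C}$. So the formula $s(\beta-T\beta,\mu)=-(\beta+T\beta,\mu)$ defines a pairing
between the image of $1-T$ and $P_0\otimes\mathbb{Q}$. Since $T$ is an isometry, $s$ is alternating on this
image. Hence it extends to an alternating form on $P_0\otimes\mathbb{Q}$. Choose a root of $q$ that clears the
denominators, and put $\sigma=q^s$.
\end{proof}

Let $\sigma$ be compatible with $T$, and let a number $p_{\mathcal C}\in\kk^\times$ be given for each cycle. Define
an admissible matrix for $\chi_\sigma$ as follows. Its nonzero entries are the $t_{i,Ti}$. Their values at $0$ are
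equal to $1$, except for one entry in each cycle $\mathcal C$, whose value is $p_{\mathcal C}$.

\begin{theorem}
\label{KM}
Gauge classes of regular twists over $X$ are in bijection with the data $(T,\sigma,(p_{\mathcal C}))$, where $T$ is a
generalized Belavin-Drinfeld triple, $\sigma$ is compatible with $T$, and the $p_{\mathcal C}\in\kk^\times$ give a
non-resonant matrix. The last condition is automatic if $T$ is nilpotent. In general it excludes at most countably many
proper hypersurfaces.
\end{theorem}
\begin{proof}
Suppose that $(i,j)$ and $(m,n)$ both satisfy (\ref{pair}) for $\chi_\sigma$. Take $\mu=\al_m-\al_n$ in the first
condition and $\mu=\al_i-\al_j$ in the second, and multiply. The values of $\sigma$ cancel, and we get
$$q^{2(\al_i,\al_m)-2(\al_j,\al_n)}=1 .$$
So $(\al_i,\al_m)=(\al_j,\al_n)$. The product of two simple roots is positive exactly when they coincide. Hence $i=m$ if
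and only if $j=n$.

It follows that the support of an admissible matrix is the graph of a triple compatible with $\sigma$. A character of $P$
can take arbitrary nonzero values on the $\al_i$. So the orbit of $t$ under the rescalings in Theorem~\ref{main} is
determined by $T$ and by the products of the $t_{i,Ti}(0)$ over the cycles. This proves the first statement.

The determinant of each form $\langle\ ,\ \rangle_y$ on $U_n^-\times U_n^+$ is a polynomial in the $p_{\mathcal C}$. By
Lemma~\ref{acyclic}, it does not vanish when all the $p_{\mathcal C}$ are zero. This proves the remaining statements.
\end{proof}

\subsection{Ordinary twists}

\begin{corollary}
\label{constant}
Let $P_0=P$. Gauge classes of regular twists are in bijection with pairs consisting of a nilpotent triple and a compatible
alternating bicharacter of $P$. For any twist $J$, the number $\det\rho_J$ is $0$ or $1$. Consequently, in an algebraic
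family of twists over a connected variety, either all members are regular or none is.
\end{corollary}
\begin{proof}
The form on $P$ is nondegenerate, so Lemma~\ref{sigma} rules out cycles. The first statement now follows from
Theorem~\ref{KM}. If $J$ is regular, then $t$ is a nilpotent matrix. By Lemma~\ref{rho} and Remark~\ref{rho Z},
$\det\rho_J=\det(1+t)^{-1}=1$. In a family, $\det\rho_J$ is a regular function with values in $\{0,1\}$, so it is
constant.
\end{proof}

In particular, every deformation of the standard coproduct by ordinary twists that preserve the principal grading is given by
nilpotent triples and bicharacters.

\subsection{Twists of vertex type}

Let the Cartan matrix be indecomposable of affine type, and let $\delta$ be the minimal positive imaginary root. Take
$P_0=\{\mu\in P\mid(\mu,\delta)=0\}$. Then $X\cong\mathbb{Z}$, and the dynamical variable is the level.

\begin{corollary}
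\label{affine}
A regular twist over $X$ is gauge equivalent to a twist independent of $x$ if and only if its triple $T$ is nilpotent.

If $T$ is not nilpotent, then the Cartan matrix has type $A_{N-1}^{(1)}$, and $T$ is the rotation $i\mapsto i+k$ of
$I=\mathbb{Z}/N\mathbb{Z}$, with $k$ coprime to $N$. Each such rotation has a compatible $\sigma$. For each $\sigma$ the
twists depend on one parameter $p$, which may be any nonzero element of $\kk$ outside an at most countable set.
\end{corollary}
\begin{proof}
Let $T$ be nilpotent, and write $P=P_0\oplus\mathbb{Z}\Lambda$. The vectors $\al_i-\al_{Ti}$ are linearly independent. So
$\sigma$ extends to an alternating bicharacter of $P$ for which (\ref{compatible}) also holds at $\mu=\Lambda$. Choose
$Z_\sigma$ accordingly. Then $t$ is constant by (\ref{admissible}), and so is $J_t$.

Now let $T$ have a cycle $\mathcal C$. By Lemma~\ref{sigma}, $\gamma_{\mathcal C}$ is orthogonal to $P_0$, and hence proportional
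to $\delta$. Every simple root occurs in $\delta$, so $\mathcal C=I$. Thus $T$ is an automorphism of the Dynkin diagram that
permutes the vertices in a single cycle. The only affine diagrams with such an automorphism are those of type $A^{(1)}_{N-1}$,
and the automorphism is a rotation of order $N$.

Conversely, such a rotation has $\gamma_{\mathcal C}=\delta$, so Lemma~\ref{sigma} and Theorem~\ref{KM} apply. By
(\ref{admissible}), the product of the $t_{i,Ti}(x)$ over the cycle is $p\,q^{2(\delta,x)}$. Therefore
$$\det\rho_J(x)=\bigl(1-(-1)^Np\,q^{2(\delta,x)}\bigr)^{-1}.$$
This function is gauge invariant by Lemma~\ref{rho}, and it is not constant. So the twist is not equivalent to one independent
of $x$.
\end{proof}

\begin{remark}
The shift of $p$ by a power of $q^2$ proportional to the level is the shift of the elliptic nome familiar from \cite{Fr2} and
\cite{JKOS}. Those papers treat the rotation by one step. The other rotations are among the triples considered in \cite{ESS}.
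\end{remark}

\end{document}
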